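\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\lap}{(-\Delta)^s}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sst}{{\sigma_*}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\im}{Im}

\title[A short proof of well-posedness of $s$-Schr\"odinger maps]{A short proof of well-posedness of the $s$-Schr\"odinger maps in the subcritical regime}
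\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dughayshim's theorem that the $s$-Schr\"odinger map equation
\[
\partial_t u=-u\wedge\lap u,\qquad u(x,0)=u_0(x)\in\Sph,\qquad x\in\R^n,
\]
with $n\geq3$ and $s\in(1/2,1)$, is locally well-posed for small data in the Besov space $B^\sigma_Q$, $\sigma\geq\frac{n+1}{2}$. The proof is a contraction argument in mixed Lebesgue norms. It needs no modulation decomposition, no commutator expansion and no algebra property of the resolution space. It also shows that the solutions are global in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:map}
\begin{cases}
\partial_t u=-u\wedge\lap u,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
for a map $u(x,t)$, $x\in\R^n$, with values in the unit sphere $\Sph\subset\R^3$. We always assume $n\geq3$ and $s\in(1/2,1)$.

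Both endpoint values of $s$ have been studied at length. The value $s=1$ gives Schr\"odinger maps. Small data well-posedness was proved there in $H^\sigma$ for $\sigma>\frac{n+1}2$ by Ionescu and Kenig \cite{IK1} and for $\sigma>\frac n2$ by Bejenaru \cite{Be}. The critical Besov and Sobolev spaces were reached in \cite{IK2} and \cite{BIKT}; see \cite{Be26} for a recent alternative approach in the Besov setting. The value $s=\frac12$ gives half-wave maps, for which we refer to Krieger and Sire \cite{KS} and Lenzmann and Schikorra \cite{LS}.

In the intermediate range, Dughayshim, Reyes Farina and Schikorra \cite{DRS} treated a model equation, and Dughayshim \cite{D} proved local well-posedness of \eqref{eq:map} itself. Building on the function spaces of these two papers, Dughayshim and Schikorra \cite{DS} obtained global solutions in dimensions $n\geq5$ for sufficiently regular data that are small in $\dot B^{n/2}_{2,1}$.

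We write $B^\sigma$ for the inhomogeneous Besov space $B^\sigma_{2,1}(\R^n)$, with the usual dyadic norm, which increases with $\sigma$. For $Q\in\Sph$, let $B^\sigma_Q$ be the set of maps $u:\R^n\to\Sph$ such that the components of $u-Q$ lie in $B^\sigma$. Put
\[
d^\sigma_Q(u,v):=\sum_{l=1}^3\norm{u_l-v_l}_{B^\sigma},\qquad
\norm{u}_{B^\sigma_Q}:=d^\sigma_Q(u,Q),\qquad
\sst:=\frac{n+1}{2}.
\]
Note that $B^\sst\subset H^2\cap L^\infty$. By a solution of \eqref{eq:map} we mean a map with $u-Q\in C_tH^2_x\cap C^1_tL^2_x$ that satisfies the equation in $L^2$. Our aim is a new proof of the main theorem of \cite{D}.

\begin{theorem}[{\cite[Theorem 1.1]{D}}]\label{thm:main}
Let $n\geq3$, $s\in(1/2,1)$ and $\sigma_0\geq\sst$. There is $\epsilon_0=\epsilon_0(n,s,\sigma_0)>0$ with the following properties, for every $Q\in\Sph$.
\begin{enumerate}
\item Each $u_0\in B^{\sigma_0+2s}_Q$ with $\norm{u_0}_{B^{\sigma_0}_Q}\leq\epsilon_0$ gives rise to a solution $u\in C([-1,1]:B^{\sigma_0+2s}_Q)$ of \eqref{eq:map}, and
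\[
\sup_{|t|\leq1}\norm{u(t)}_{B^\sigma_Q}\lesssim_{\sigma_0}\norm{u_0}_{B^\sigma_Q}\qquad\text{for all }\sigma\in[\sst,\sigma_0+2s].
\]
\item Two such solutions $u,v$ with data $u_0,v_0$ satisfy
\[
\sup_{|t|\leq1}d^{\sigma_0}_Q(u(t),v(t))\lesssim_{\sigma_0}d^{\sigma_0}_Q(u_0,v_0),
\]
and the solution map has a unique Lipschitz extension to $\{u_0\in B^{\sigma_0}_Q:\norm{u_0}_{B^{\sigma_0}_Q}\leq\epsilon_0\}$.
\item For each $\sigma\geq\sigma_0$ there is $\epsilon(\sigma)\in(0,\epsilon_0]$ such that the following holds for all $R>0$ and $\sigma'\in[\sigma_0,\sigma]$. If $u_0,v_0\in B^{\sigma_0+2s}_Q$ have norm at most $\epsilon(\sigma)$ in $B^{\sigma_0}_Q$ and at most $R$ in $B^{\sigma'}_Q$, then
\[
\sup_{|t|\leq1}d^{\sigma'}_Q(u(t),v(t))\lesssim_{R,\sigma'}d^{\sigma'}_Q(u_0,v_0).
\]
\end{enumerate}
\end{theorem}

Here and below, all constants may depend on $n$ and $s$. Those that depend on a regularity index $\sigma\geq\sst$ are locally bounded in $\sigma$, and we take them to be nondecreasing.

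Since our estimates respect scaling, the length of the time interval has no effect on the smallness condition. We therefore prove the following stronger statement.

\begin{theorem}\label{thm:global}
There is a nonincreasing function $\eta:[\sst,\infty)\to(0,1]$, depending only on $n$ and $s$, and a map assigning to each $u_0\in B^\sst_Q$ with $\norm{u_0}_{B^\sst_Q}\leq\eta(\sst)$ a solution $u\in C(\R:B^\sst_Q)$ of \eqref{eq:map}, with the following properties. The datum $Q$ is sent to the constant solution. If $\sigma\geq\sst$ and $u_0,v_0\in B^\sigma_Q$ have norm at most $\eta(\sigma)$ in $B^\sst_Q$, then $u,v\in C(\R:B^\sigma_Q)$ and, for every $T>0$,
\begin{equation}\label{eq:tame-u}
\sup_{|t|\leq T}d^\sigma_Q(u(t),v(t))\lesssim_{\sigma,T}d^\sigma_Q(u_0,v_0)+\big(\norm{u_0}_{B^\sigma_Q}+\norm{v_0}_{B^\sigma_Q}\big)\,d^\sst_Q(u_0,v_0).
\end{equation}
\end{theorem}

Compared with \cite{DS}, this allows $n=3,4$ and rougher data, but it requires smallness in a subcritical norm. Neither result contains the other.

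The proof in \cite{D} works in sums of Bourgain spaces and directional spaces. It requires a representation formula for the elements of the latter, commutator estimates derived from Taylor series, a bilinear estimate with seven cases to show that the resolution space is an algebra, and several linear estimates from \cite{DRS}. Three observations make all of this unnecessary.

\begin{itemize}
\item In stereographic coordinates the nonlinearity is a single integral of a squared difference, see \eqref{eq:N}. The commutator estimates reduce to the elementary integral \eqref{eq:hint}.
\item One can work with three mixed norms that depend only on the absolute value of a function. In a product of any length, three factors are measured in these norms and all others in $L^\infty$. No algebra property and no case distinction is needed.
\item The linear theory follows from one inequality, Lemma \ref{lem:flux}, obtained by computing the flux of mass through a hyperplane. Applied to the solution, it gives local smoothing. Applied to a solution of the adjoint problem, it gives the inhomogeneous maximal estimate.
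\end{itemize}

Much of the framework is inherited. The stereographic reduction and the power series expansion of the nonlinearity are used as in \cite{IK1,D}. Pairing local smoothing with maximal estimates is the method of Kenig, Ponce and Vega \cite{KPV}. Its directional form, and the use of kernel decay for the maximal estimate when $n\geq3$, come from \cite{IK1,IK2} and were carried over to $s<1$ in \cite{DRS}. For $s=1$, directional norms were used without Bourgain spaces in \cite{BIKT,WHH}. Deriving smoothing from a local mass balance goes back to Kato \cite{Ka}; see Planchon and Vega \cite{PV} for half-spaces. Measuring a source term by its product with translates of the solution is a device of Ifrim and Tataru \cite{IT}.

We use no result from \cite{D,DRS,DS}. Beyond basic Fourier analysis we quote two textbook facts: the product and composition estimates in Besov spaces, and the decay of the Fourier transform of a smooth measure on a curved hypersurface.

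\subsection*{Plan of paper}
Section \ref{sec:red} reduces both theorems to a scalar problem, Theorem \ref{thm:scalar}. The spaces are defined in Section \ref{sec:prelim}. The linear and nonlinear estimates occupy Sections \ref{sec:lin} and \ref{sec:nonlin}, and Section \ref{sec:proof} contains the contraction argument.

\section{Reduction to a Schr\"odinger equation}\label{sec:red}

Rotations of $\Sph$ preserve \eqref{eq:map} and change $d^\sigma_Q$ by a bounded factor. For Theorem \ref{thm:global} we may thus take $Q=(0,0,1)$. The stereographic projection and its inverse are
\[
L(a)=\frac{a_1+\ii a_2}{1+a_3},\qquad L^{-1}(z)=\frac{(2\operatorname{Re}z,\,2\im z,\,1-|z|^2)}{1+|z|^2}.
\]

\begin{lemma}\label{lem:wedge}
If $a=L^{-1}(z)$ and $b=L^{-1}(\zeta)$, then
\[
\ii\,dL_a(a\wedge b)=(z-\zeta)+(z-\zeta)^2\frac{\bar\zeta}{1+|\zeta|^2}.
\]
\end{lemma}

\begin{proof}
Put $p=a\wedge b$ and $\beta=b_1+\ii b_2$. Since $a_1+\ii a_2=(1+a_3)z$,
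\[
p_1+\ii p_2=\ii\big(a_3\beta-(1+a_3)b_3z\big),\qquad p_3=(1+a_3)\im(\bar z\beta).
\]
Also $dL_a(p)=(p_1+\ii p_2-zp_3)/(1+a_3)$ and $a_3/(1+a_3)=(1-|z|^2)/2$. Hence
\[
\ii\,dL_a(p)=\tfrac12\big(z^2\bar\beta+2b_3z-\beta\big)=\frac{(z-\zeta)(1+z\bar\zeta)}{1+|\zeta|^2}.
\]
Now write $1+z\bar\zeta=1+|\zeta|^2+(z-\zeta)\bar\zeta$.
\end{proof}

Let $\tau_hf(x):=f(x+h)$ and $\delta_hf:=\tau_hf-f$. Let $d\nu(h)=c_{n,s}|h|^{-n-2s}dh$, normalized by $\int(1-\cos(h\cdot\xi))\,d\nu(h)=|\xi|^{2s}$. By Plancherel's theorem, for $f\in H^{2s}$,
\begin{equation}\label{eq:nu}
\lap f=-\lim_{r\to0}\int_{|h|>r}\delta_hf\,d\nu(h)\quad\text{in }L^2,\qquad
\int\norm{\delta_hf}_{L^2}^2\,d\nu(h)=2\norm{f}_{\dot H^s}^2.
\end{equation}
The scalar problem is
\begin{equation}\label{eq:scalar}
(\ii\partial_t-\lap)f=\cN(f),\qquad f(\cdot,0)=f_0,
\end{equation}
where
\begin{equation}\label{eq:N}
\cN(f):=\int_{\R^n}(\delta_hf)^2\;\tau_h\Big(\frac{\bar f}{1+|f|^2}\Big)\,d\nu(h).
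\end{equation}
By \eqref{eq:nu}, this integral converges absolutely in $L^1_x$ whenever $f\in H^{2s}$.

\begin{remark}
This is the nonlinearity of \cite{D} in another form. There it appears as a sum of two terms involving $H_s(f,g)=\lap(fg)-f\lap g-g\lap f$. Substituting $H_s(f,g)=-\int\delta_hf\,\delta_hg\,d\nu$ and adding the two terms gives \eqref{eq:N}.
\end{remark}

To pass between $u$ and $f$ we use two standard estimates; see \cite[Section 2.8]{BCD}, and \cite[Chapter 5]{RS} for vector-valued functions. For $\sigma>0$,
\[
\norm{fg}_{B^\sigma}\lesssim_\sigma\norm{f}_{L^\infty}\norm{g}_{B^\sigma}+\norm{f}_{B^\sigma}\norm{g}_{L^\infty},\qquad
\norm{\Psi(f)}_{B^\sigma}\lesssim_{\sigma,\Psi}\norm{f}_{B^\sigma}.
\]
In the second one $|f|\leq1$, and $\Psi$ is smooth near the closed unit ball with $\Psi(0)=0$. We abbreviate
\[
D_\sigma(f,g):=\norm{f-g}_{B^\sigma}+\big(\norm{f}_{B^\sigma}+\norm{g}_{B^\sigma}\big)\norm{f-g}_{B^\sst}.
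\]

\begin{lemma}\label{lem:comp}
Let $\Phi$ be smooth near the closed unit ball of $\R^d$, let $\sigma\geq\sst$, and let $f,g\in B^\sigma$ take values in this ball. Then
\begin{align}
\norm{\Phi(f)-\Phi(g)}_{B^\sigma}&\lesssim_{\sigma,\Phi}D_\sigma(f,g),\label{eq:comp1}\\
\norm{\Phi(f)-\Phi(g)-d\Phi_0(f-g)}_{B^\sigma}&\lesssim_{\sigma,\Phi}\big(\norm{f}_{B^\sigma}+\norm{g}_{B^\sigma}\big)\norm{f-g}_{B^\sigma}.\label{eq:comp2}
\end{align}
\end{lemma}

\begin{proof}
The function on the left of \eqref{eq:comp2} is $\int_0^1(d\Phi_{g+\theta(f-g)}-d\Phi_0)(f-g)\,d\theta$. By the two estimates above, its norm is at most a constant times
\[
(\norm f_{L^\infty}+\norm g_{L^\infty})\norm{f-g}_{B^\sigma}+(\norm f_{B^\sigma}+\norm g_{B^\sigma})\norm{f-g}_{L^\infty}.
\]
Both claims follow, since $B^\sst\subset L^\infty$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $f\in C(\R:B^\sst)$ solve \eqref{eq:scalar}, with $|f|\leq1$ and $\cN(f)\in L^2_{\rm loc}(\R:L^2)$. Then $u=L^{-1}(f)$ solves \eqref{eq:map} with $u_0=L^{-1}(f_0)$.
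\end{lemma}

\begin{proof}
By \eqref{eq:comp1}, $u-Q\in C(\R:H^2)$. Fix $t$, apply Lemma \ref{lem:wedge} with $z=f(x)$ and $\zeta=f(x+h)$, and integrate over $|h|>r$ with respect to $\nu$. Since $u\wedge\tau_hu=u\wedge\delta_hu$, letting $r\to0$ and using \eqref{eq:nu} gives
\[
\ii\,dL_u\big(-u\wedge\lap u\big)=\lap f+\cN(f)\quad\text{a.e.}
\]
The right side equals $\ii\partial_tf=\ii\,dL_u(\partial_tu)$, where the chain rule applies because $\partial_tf\in L^2_{\rm loc}(\R:L^2)$. As $dL_u$ is injective on $T_u\Sph$, we get $\partial_tu=-u\wedge\lap u$. This expression is continuous in time with values in $L^2$.
\end{proof}

\begin{theorem}\label{thm:scalar}
There is a nonincreasing function $\eta_1:[\sst,\infty)\to(0,1]$ and a map $f_0\mapsto f$, defined for $\norm{f_0}_{B^\sst}\leq\eta_1(\sst)$ and sending $0$ to $0$, such that $f$ satisfies the hypotheses of Lemma \ref{lem:reduction}. If $\sigma\geq\sst$ and $f_0,g_0\in B^\sigma$ have norm at most $\eta_1(\sigma)$ in $B^\sst$, then $f,g\in C(\R:B^\sigma)$ and, for every $T>0$,
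\begin{equation}\label{eq:tame-f}
\sup_{|t|\leq T}\norm{f(t)-g(t)}_{B^\sigma}\lesssim_{\sigma,T}D_\sigma(f_0,g_0).
\end{equation}
\end{theorem}

We first deduce the two theorems of the introduction from it.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\eta=c\,\eta_1$ with $c=c(n)$ small. By \eqref{eq:comp1}, $\norm{u_0}_{B^\sst_Q}\leq\eta(\sigma)$ then implies $|u_0-Q|\leq1$ and $\norm{L(u_0)}_{B^\sst}\leq\eta_1(\sigma)$. Let $f$ be the solution with datum $f_0=L(u_0)$, and set $u=L^{-1}(f)$. Lemma \ref{lem:reduction} shows that $u$ solves \eqref{eq:map}, and \eqref{eq:comp1} gives its continuity in $B^\sigma_Q$.

Let $\Psi$ be any one of the three maps
\[
u_0-Q\longmapsto f_0\longmapsto f(t)\longmapsto u(t)-Q,\qquad|t|\leq T.
\]
It fixes $0$, and we use it only on a bounded subset of $B^\sst$. By \eqref{eq:comp1} or \eqref{eq:tame-f}, $\norm{\Psi(a)-\Psi(b)}_{B^\sigma}\lesssim D_\sigma(a,b)$, and likewise with $\sst$ in place of $\sigma$. In particular $\norm{\Psi(a)}_{B^\sigma}\lesssim\norm{a}_{B^\sigma}$, and $\Psi$ is Lipschitz in $B^\sst$. Hence $D_\sigma(\Psi(a),\Psi(b))\lesssim_{\sigma,T}D_\sigma(a,b)$. Composing the three maps proves \eqref{eq:tame-u}.
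\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\epsilon_0\leq\eta(\sigma_0+2s)$, and use \eqref{eq:tame-u} with $T=1$. Part (1) is the case $v_0=Q$. Part (3) is the case of the index $\sigma'$, with $\epsilon(\sigma)=\min\{\epsilon_0,\eta(\sigma)\}$. The case of the index $\sigma_0$ shows that the solution map is Lipschitz on the whole ball $\mathcal B=\{\norm{u_0}_{B^{\sigma_0}_Q}\leq\epsilon_0\}$. This is part (2), except for the uniqueness of the extension.

For uniqueness we check that $\mathcal B\cap B^{\sigma_0+2s}_Q$ is dense in $\mathcal B$. For general $Q$, compose $L$ with a rotation so that $L(Q)=0$. Given $u_0\in\mathcal B$ and $0<\theta<1$, put $f_0=L(u_0)$ and $u_\theta=L^{-1}(\theta f_0)$. Applying \eqref{eq:comp2} to the pairs $(\theta f_0,f_0)$ and $(f_0,0)$ gives
\[
u_\theta-Q=\theta(u_0-Q)+O\big((1-\theta)\epsilon_0^2\big)\quad\text{in }B^{\sigma_0}.
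\]
So $u_\theta\to u_0$ as $\theta\to1$, and $\norm{u_\theta}_{B^{\sigma_0}_Q}<\epsilon_0$ if $\epsilon_0$ is small enough. Replacing $\theta f_0$ by its smooth Fourier truncations and using \eqref{eq:comp1}, we approximate $u_\theta$ by elements of $\mathcal B\cap B^{\sigma_0+2s}_Q$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Fix $T>0$ and $I=[-T,T]$. Space-time norms are taken over $\R^n\times I$. From now on, constants do not depend on $T$. Fourier transforms, convolutions and translations act in $x$ only, and $\chi(D)$ is the multiplier with symbol $\chi$.

\subsection*{Frequency projections}
Fix a smooth, real, radial function $\varphi_0$, equal to $1$ for $|\xi|\leq1$ and supported in $|\xi|\leq2$. For $k\in\Z$, let $\Delta_k$ have symbol $\varphi_0(2^{-k}\xi)-\varphi_0(2^{1-k}\xi)$. For $\sigma\geq\sst$ put
\[
w_\sigma(k):=2^{sk}+2^{\sigma k}.
\]
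Then
\begin{equation}\label{eq:weights}
\norm{\phi}_{B^\sigma}\approx_\sigma\norm{\phi}_{L^2}+\sum_{k\in\Z}w_\sigma(k)\norm{\Delta_k\phi}_{L^2},\qquad
2^{\beta k}\leq w_\sigma(k)\quad\text{for }s\leq\beta\leq\sigma.
\end{equation}
The exponents $\beta=\frac{n-1}2,\frac n2,\frac{n+1}2$ are all admissible here.

\subsection*{Definition of the spaces}
For $1\leq j\leq n$, let $L^{p,q}_j$ be the mixed norm obtained by taking first the $L^q$ norm in $t$ and the variables $x_l$, $l\neq j$, and then the $L^p$ norm in $x_j$. Define
\[
\norm{f}_S:=\inf_{f=f_1+\dots+f_n}\sum_{j=1}^n\norm{f_j}_{L^{\infty,2}_j},\qquad
\norm{f}_{S'}:=\max_j\norm{f}_{L^{1,2}_j},\qquad
\norm{f}_M:=\max_j\norm{f}_{L^{2,\infty}_j}.
\]
These norms depend only on $|f|$, are monotone in $|f|$, and are invariant under translations. On each of these spaces, convolution with $K\in L^1(\R^n)$ has norm at most $\norm K_{L^1}$.

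\begin{lemma}\label{lem:basic}
We have
\begin{equation}\label{eq:holder}
\norm{fg}_{L^1}\leq\norm f_S\norm g_{S'},\qquad
\norm{f_1f_2f_3}_{S'}\leq\norm{f_1}_M\norm{f_2}_M\norm{f_3}_S.
\end{equation}
If $\hat f$ is supported in $|\xi|\leq2^{k+1}$, then
\begin{gather}
\norm f_{L^{\infty,2}_j}\lesssim2^{k/2}\norm f_{L^2},\qquad
\norm f_{L^2}\lesssim2^{k/2}\norm f_{S'},\qquad
\norm f_{L^\infty}\lesssim2^{kn/2}\norm f_{L^\infty_tL^2_x},\label{eq:bern}\\
\norm{\delta_hf}_E\lesssim\min\{1,2^k|h|\}\norm f_E\qquad\text{for }E\in\{S,M,L^\infty\}.\label{eq:diff}
\end{gather}
\end{lemma}

\begin{proof}
Split the function measured in $S$ into its $n$ summands. H\"older's inequality gives the first bound in \eqref{eq:holder}, and also $\norm{f_2f_3}_{L^2}\leq\norm{f_2}_M\norm{f_3}_S$. The second bound then follows from $\norm{f_1g}_{L^{1,2}_j}\leq\norm{f_1}_{L^{2,\infty}_j}\norm g_{L^2}$.

The estimates \eqref{eq:bern} are Bernstein's inequality, applied in the single variable $x_j$ for the first two. Finally, $f=K_k*f$ with $\hat K_k=\varphi_0(2^{-k-1}\cdot)$, and $\norm{\delta_hK_k}_{L^1}\lesssim\min\{1,2^k|h|\}$. This gives \eqref{eq:diff}.
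\end{proof}

For $k\in\Z$ set
\[
\norm f_{Z_k}:=\norm f_{L^\infty_tL^2_x}+2^{k(s-\frac12)}\norm f_S+2^{-k\frac{n-1}2}\norm f_M.
\]
The resolution space $F^\sigma\subset C(I:L^2)$ and the space $N^\sigma\subset L^2(\R^n\times I)$ of source terms are defined by the norms
\begin{align*}
\norm f_{F^\sigma}&:=(1+T)^{-1/2}\norm f_{L^\infty_tL^2_x}+\sum_{k\in\Z}w_\sigma(k)\norm{\Delta_kf}_{Z_k},\\
\norm F_{N^\sigma}&:=\sum_{k\in\Z}w_\sigma(k)\,2^{-k(s-\frac12)}\norm{\Delta_kF}_{S'}.
\end{align*}
Both are Banach spaces, and their norms are invariant under complex conjugation. By \eqref{eq:weights} and \eqref{eq:bern}, $F^\sigma$ embeds continuously in $C(I:B^\sigma)$, and
\begin{equation}\label{eq:embed}
\sum_{k\in\Z}\big(\norm{\Delta_kf}_{L^\infty}+\norm{\Delta_kf}_{L^\infty_t\dot H^s_x}\big)\lesssim\norm f_{F^\sst},\qquad
\norm F_{L^2}\lesssim\sum_{k\in\Z}2^{k/2}\norm{\Delta_kF}_{S'}\leq\norm F_{N^\sigma}.
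\end{equation}

\section{Main estimates for the resolution spaces}\label{sec:lin}

In this section $f\in C(I:L^2)$ and $F\in L^2(\R^n\times I)$ satisfy
\begin{equation}\label{eq:linear}
(\ii\partial_t-\lap)f=F.
\end{equation}
We write $\mathcal A:=\{\frac14\leq|\xi|\leq4\}$. On a small frequency ball inside $\mathcal A$, equation \eqref{eq:linear} is close to a transport equation with nonzero velocity. The mass flux through a transversal hyperplane therefore controls the $L^2$ norm on that hyperplane. The next lemma makes this precise.

\begin{lemma}\label{lem:flux}
If $\hat f$ and $\hat F$ are supported in $\mathcal A$, then for any $t_0\in I$,
\begin{equation}\label{eq:flux}
\norm f_{L^\infty_tL^2_x}^2+\norm f_S^2\lesssim\norm{f(t_0)}_{L^2}^2+\sup_{y\in\R^n}\norm{f\,\tau_yF}_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Call the right side $\mathcal E$, and let $\gamma\in(0,\frac1{16})$ be a constant to be fixed below. Take a finite smooth partition of unity on $\mathcal A$ whose members $\chi$ are supported in balls $B(\xi_0,\gamma)$ with $\xi_0\in\mathcal A$. It suffices to estimate each $g=\chi(D)f$. Put $G=\chi(D)F$. Since $\chi(D)$ has an integrable kernel, $\norm{gG}_{L^1}\lesssim_\gamma\mathcal E$. The identity $\frac d{dt}\norm g_{L^2}^2=2\im\int\bar gG\,dx$ then gives
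\begin{equation}\label{eq:mass}
\norm g_{L^\infty_tL^2_x}^2+\norm{gG}_{L^1}\lesssim_\gamma\mathcal E.
\end{equation}

Let $V=2s|\xi_0|^{2s-2}\xi_0$ be the gradient of $|\xi|^{2s}$ at $\xi_0$. Then $|V|\geq\frac14$, so $|V_j|\geq\frac1{4\sqrt n}$ for some $j$. Define a Schwartz function $\kappa$ by
\[
\hat\kappa(\xi):=\varphi_0\Big(\frac{\xi-\xi_0}\gamma\Big)\Big(|\xi|^{2s}-|\xi_0|^{2s}-V\cdot(\xi-\xi_0)\Big).
\]
The function $\theta\mapsto\gamma^{-2}\hat\kappa(\xi_0+\gamma\theta)$ is supported in $|\theta|\leq2$. By Taylor's formula, it and each of its derivatives are bounded independently of $\gamma$ and $\xi_0$. Hence $|\kappa(y)|\lesssim\gamma^{n+2}(1+\gamma|y|)^{-n-2}$, and
\begin{equation}\label{eq:moment}
\int|y|\,|\kappa(y)|\,dy\leq C\gamma,\qquad C=C(n,s).
\end{equation}
By the support of $\hat g$, we have $\lap g=cg-\ii V\cdot\nabla g+\kappa*g$ with a real constant $c$. Therefore
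\[
\partial_t|g|^2+V\cdot\nabla|g|^2=2\im\big(\bar g\,(\kappa*g)\big)+2\im(\bar gG).
\]
For $a\in\R$ let $H=\{x_j>a\}$, and let $m(a)$ be the integral of $|g|^2$ over $\{x_j=a\}\times I$. We integrate the last identity over $H\times I$, which is legitimate because $g\in H^1(I:H^N_x)$ for every $N$. This gives
\[
|V_j|\,m(a)\leq\norm g_{L^\infty_tL^2_x}^2+2\norm{gG}_{L^1}+2\Big|\im\int_I\int_H\bar g\,(\kappa*g)\,dx\,dt\Big|.
\]
Since $\hat\kappa$ is real, so is $\int_H\bar g\,(\kappa*(\mathbf 1_Hg))\,dx$. In the last term we may thus replace $\kappa*g$ by $\kappa*(\mathbf 1_{H^c}g)$. Using the Cauchy--Schwarz inequality on each hyperplane and then \eqref{eq:moment}, we bound this term by
\[
2\int|\kappa(y)|\int_I\int_{a<x_j\leq a+y_j}|g(x,t)|\,|g(x-y,t)|\,dx\,dt\,dy\leq2C\gamma\sup m.
\]
Now $\sup m=\norm g_{L^{\infty,2}_j}^2$ is finite by \eqref{eq:bern}. Fix $\gamma$ with $2C\gamma\leq\frac1{8\sqrt n}$. Taking the supremum over $a$, absorbing the last term and using \eqref{eq:mass}, we obtain $\norm g_S^2\leq\norm g_{L^{\infty,2}_j}^2\lesssim\mathcal E$.
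\end{proof}

For the maximal estimate we use the following classical fact \cite[Chapter VIII, \S3, Theorem 1]{St}. If $\mu$ is a smooth compactly supported density on a smooth hypersurface in $\R^{n+1}$ with nonvanishing Gaussian curvature, then $|\hat\mu(z)|\lesssim(1+|z|)^{-n/2}$. The Hessian of $|\xi|^{2s}$ has eigenvalues $2s|\xi|^{2s-2}$ and $2s(2s-1)|\xi|^{2s-2}$, so this applies to its graph over $\xi\neq0$. For smooth $\chi$ supported in $\mathcal A$ we get
\begin{equation}\label{eq:kernel}
\sup_{t\in\R}\Big|\int e^{\ii(x\cdot\xi-t|\xi|^{2s})}\chi(\xi)\,d\xi\Big|\lesssim_\chi(1+|x|)^{-n/2}.
\end{equation}

\begin{lemma}\label{lem:dyadic}
For every $k\in\Z$,
\[
\norm{\Delta_kf}_{Z_k}\lesssim\norm{\Delta_kf(0)}_{L^2}+2^{-k(s-\frac12)}\norm{\Delta_kF}_{S'}.
\]
\end{lemma}

\begin{proof}
Replace $f$ and $F$ by $f(2^{-k}x,2^{-2sk}t)$ and $2^{-2sk}F(2^{-k}x,2^{-2sk}t)$. This changes $T$, turns $k$ into $0$, and multiplies every term of the claimed inequality by $2^{kn/2}$. So let $k=0$, write $f,F$ for $\Delta_0f,\Delta_0F$, and put $\mathcal R=\norm{f(0)}_{L^2}+\norm F_{S'}$.

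By \eqref{eq:holder}, the last term in \eqref{eq:flux} is at most $\norm f_S\norm F_{S'}$. As $\norm f_S<\infty$ by \eqref{eq:bern}, Lemma \ref{lem:flux} gives
\begin{equation}\label{eq:smoothing}
\norm f_{L^\infty_tL^2_x}+\norm f_S\lesssim\mathcal R.
\end{equation}

We bound $\norm f_{L^{2,\infty}_j}$ by duality. Let $G$ be bounded and compactly supported, with $\norm G_{L^{2,1}_j}\leq1$. Fix a real smooth $\chi$, supported in $\mathcal A$ and equal to $1$ for $\frac12\leq|\xi|\leq2$. The function
\[
g(t):=\ii\int_t^Te^{-\ii(t-r)\lap}\chi(D)G(r)\,dr
\]
solves $(\ii\partial_t-\lap)g=\chi(D)G$ with $g(T)=0$. By \eqref{eq:kernel},
\[
|g(x,t)|\lesssim\int_I\int_{\R^n}(1+|x_j-y_j|)^{-n/2}\,|G(y,r)|\,dy\,dr.
\]
Since $n\geq3$, the weight is integrable on $\R$, and Young's inequality in $x_j$ gives $\norm g_{L^{2,\infty}_j}\lesssim1$. Consequently
\[
\sup_y\norm{g\,\tau_y\chi(D)G}_{L^1}\leq\norm g_{L^{2,\infty}_j}\norm{\chi(D)G}_{L^{2,1}_j}\lesssim1.
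\]
Lemma \ref{lem:flux}, applied to $g$ with $t_0=T$, now yields $\norm g_{L^\infty_tL^2_x}+\norm g_S\lesssim1$. Because $\chi(D)f=f$, we have
\[
\frac d{dt}\int f\bar g\,dx=\ii\int f\bar G\,dx-\ii\int F\bar g\,dx.
\]
Integrating over $I$ and using \eqref{eq:holder} and \eqref{eq:smoothing},
\[
\Big|\int_I\int f\bar G\,dx\,dt\Big|\leq\norm{f(-T)}_{L^2}\norm{g(-T)}_{L^2}+\norm F_{S'}\norm g_S\lesssim\mathcal R.
\]
The supremum over $G$ and $j$ gives $\norm f_M\lesssim\mathcal R$.
\end{proof}

\begin{corollary}\label{cor:linear}
For $\sigma\geq\sst$ we have $\norm f_{F^\sigma}\lesssim_\sigma\norm{f(0)}_{B^\sigma}+\norm F_{N^\sigma}$.
\end{corollary}

\begin{proof}
Sum Lemma \ref{lem:dyadic} with the weights $w_\sigma(k)$ and use \eqref{eq:weights}. For the remaining part of the norm, use $\norm{f(t)}_{L^2}\leq\norm{f(0)}_{L^2}+T^{1/2}\norm F_{L^2}$ and \eqref{eq:embed}.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

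For $m\geq3$ consider the multilinear form
\[
\cN_m(f_1,\dots,f_m):=\int_{\R^n}\delta_hf_1\;\delta_hf_2\;\prod_{l=3}^m\tau_hf_l\;d\nu(h).
\]
By \eqref{eq:nu} and the Cauchy--Schwarz inequality, at each fixed time
\begin{equation}\label{eq:L1}
\norm{\cN_m(f_1,\dots,f_m)}_{L^1_x}\leq2\norm{f_1}_{\dot H^s}\norm{f_2}_{\dot H^s}\prod_{l=3}^m\norm{f_l}_{L^\infty}.
\end{equation}
This bound serves only to justify the series expansions below.

\begin{lemma}\label{lem:multi}
For $\sigma\geq\sst$ there is a constant $C_\sigma$ such that, for all $m\geq3$ and $f_1,\dots,f_m\in F^\sigma$,
\[
\norm{\cN_m(f_1,\dots,f_m)}_{N^\sigma}\leq C_\sigma^m\sum_{a=1}^m\norm{f_a}_{F^\sigma}\prod_{l\neq a}\norm{f_l}_{F^\sst}.
\]
\end{lemma}

\begin{proof}
Fix $k_1,\dots,k_m\in\Z$, and put $g_l=\Delta_{k_l}f_l$ and $W=\cN_m(g_1,\dots,g_m)$. Choose three distinct indices: first $a$ with $k_a=\max_lk_l$, then $b\in\{1,2\}\setminus\{a\}$, then any $c\notin\{a,b\}$.

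We estimate the integrand in $S'$ by \eqref{eq:holder}. The factor with index $a$ is placed in $S$, the factors with indices $b$ and $c$ in $M$, and all others in $L^\infty$. Translations do not change these norms. By \eqref{eq:diff}, the difference on $g_b$ contributes $C2^{k_b}|h|$. The other difference contributes at most $C\min\{1,2^{k_a}|h|\}$, in whichever of the three norms it is measured. Since $1<2s<2$,
\begin{equation}\label{eq:hint}
\int|h|\min\{1,2^{k_a}|h|\}\,d\nu(h)\approx2^{(2s-1)k_a}.
\end{equation}
Minkowski's inequality therefore gives
\begin{align*}
\norm W_{S'}&\leq C\,2^{(2s-1)k_a}\norm{g_a}_S\cdot2^{k_b}\norm{g_b}_M\cdot\norm{g_c}_M\prod_{l\neq a,b,c}\norm{g_l}_{L^\infty}\\
&\leq C^m\,2^{k_a(s-\frac12)}\norm{g_a}_{Z_{k_a}}\prod_{l\neq a}w_\sst(k_l)\norm{g_l}_{Z_{k_l}}.
\end{align*}
In the second step we used the definition of $Z_k$ and \eqref{eq:bern}. They produce the powers $2^{k_b\frac{n+1}2}$, $2^{k_c\frac{n-1}2}$ and $2^{k_l\frac n2}$, each of which is bounded by the corresponding weight by \eqref{eq:weights}.

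The Fourier transform of $W$ is supported in $|\xi|\leq m2^{k_a+1}$. So $W\in L^2$ by \eqref{eq:bern}, and $\Delta_kW=0$ unless $2^k\leq4m2^{k_a}$. Moreover $w_\sigma(k)2^{-k(s-\frac12)}=2^{k/2}+2^{k(\sigma-s+\frac12)}$, and both exponents lie in $[\frac12,\sigma]$. Summing these geometric series,
\[
\norm W_{N^\sigma}\lesssim(4m)^\sigma\,w_\sigma(k_a)\,2^{-k_a(s-\frac12)}\norm W_{S'}
\leq C_\sigma^m\,w_\sigma(k_a)\norm{g_a}_{Z_{k_a}}\prod_{l\neq a}w_\sst(k_l)\norm{g_l}_{Z_{k_l}}.
\]
Now sum over $k_1,\dots,k_m$. The series of the functions $W$ converges absolutely in $N^\sigma$, with the claimed bound. Its sum is $\cN_m(f_1,\dots,f_m)$, by \eqref{eq:L1} and \eqref{eq:embed}.
\end{proof}

\begin{proposition}\label{prop:nonlinear}
Let $\sigma\geq\sst$, and let $f,g\in F^\sigma$ have norm at most $\rho$ in $F^\sst$. If $\rho$ is small enough in terms of $n,s,\sigma$, then $|f|,|g|\leq\frac12$ and
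\[
\norm{\cN(f)-\cN(g)}_{N^\sigma}\lesssim_\sigma\rho^2\norm{f-g}_{F^\sigma}+\rho\big(\norm f_{F^\sigma}+\norm g_{F^\sigma}\big)\norm{f-g}_{F^\sst}.
\]
\end{proposition}

\begin{proof}
The pointwise bound follows from \eqref{eq:embed}. Expand $\bar f/(1+|f|^2)$ in a geometric series. By \eqref{eq:L1},
\[
\cN(f)=\sum_{l\geq0}(-1)^l\cN_{2l+3}\big(f,f,\underbrace{f,\dots,f}_{l},\underbrace{\bar f,\dots,\bar f}_{l+1}\big)\quad\text{in }L^\infty_tL^1_x,
\]
and likewise for $g$. The difference of the two terms of degree $m$ telescopes into $m$ forms $\cN_m$. In each of them one argument is $f-g$ or its conjugate, and the others are among $f,\bar f,g,\bar g$. By Lemma \ref{lem:multi}, the $N^\sigma$ norm of this difference is at most
\[
m^2C_\sigma^m\Big(\rho^{m-1}\norm{f-g}_{F^\sigma}+\rho^{m-2}\big(\norm f_{F^\sigma}+\norm g_{F^\sigma}\big)\norm{f-g}_{F^\sst}\Big).
\]
For $C_\sigma\rho\leq\frac12$, summing over $m\geq3$ finishes the proof.
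\end{proof}

\section{Proof of Theorem \ref{thm:scalar}}\label{sec:proof}

Define
\[
\Gamma_{f_0}(f)(t):=e^{-\ii t\lap}f_0-\ii\int_0^te^{-\ii(t-r)\lap}\cN(f)(r)\,dr.
\]
We combine Corollary \ref{cor:linear} with Proposition \ref{prop:nonlinear}, taking $\rho=1/A_\sigma$ for a large constant $A_\sigma\geq6$ that is nondecreasing in $\sigma$ and independent of $T$. For $f_0,g_0\in B^\sigma$, and for $f,g\in F^\sigma$ of norm at most $1/A_\sigma$ in $F^\sst$, this gives
\begin{equation}\label{eq:master}
\norm{\Gamma_{f_0}(f)-\Gamma_{g_0}(g)}_{F^\sigma}\leq A_\sigma\norm{f_0-g_0}_{B^\sigma}+\tfrac16\norm{f-g}_{F^\sigma}+\big(\norm f_{F^\sigma}+\norm g_{F^\sigma}\big)\norm{f-g}_{F^\sst}.
\end{equation}
Put $\eta_1(\sigma):=1/(2A_\sigma^2)$.

\emph{Existence.} For $\sigma=\sst$, the last two terms of \eqref{eq:master} add up to at most $\frac12\norm{f-g}_{F^\sst}$. Also $\Gamma_0(0)=0$. So if $\norm{f_0}_{B^\sst}\leq\eta_1(\sst)$, then $\Gamma_{f_0}$ is a contraction of the closed ball of radius $2A_\sst\norm{f_0}_{B^\sst}\leq1/A_\sst$ in $F^\sst$. The iterates $f^{(0)}=0$, $f^{(l+1)}=\Gamma_{f_0}(f^{(l)})$ stay in this ball and converge to a solution $f$ of \eqref{eq:scalar}. It satisfies $|f|\leq\frac12$ and $\cN(f)\in N^\sst\subset L^2$. Two such solutions obey
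\begin{equation}\label{eq:lowlip}
\norm{f-g}_{F^\sst}\leq2A_\sst\norm{f_0-g_0}_{B^\sst}.
\end{equation}
Neither the smallness condition nor the iterates depend on $T$. Hence $f$ is defined on all of $\R$.

\emph{Regularity.} Suppose in addition that $f_0\in B^\sigma$ and $\norm{f_0}_{B^\sst}\leq\eta_1(\sigma)$. The iterates then have norm at most $1/A_\sigma$ in $F^\sst$, and \eqref{eq:master} with $g_0=0$, $g=0$ gives
\[
\norm{f^{(l+1)}}_{F^\sigma}\leq A_\sigma\norm{f_0}_{B^\sigma}+\tfrac13\norm{f^{(l)}}_{F^\sigma}.
\]
Thus $\norm{f^{(l)}}_{F^\sigma}\leq2A_\sigma\norm{f_0}_{B^\sigma}$ for all $l$. Since $\Delta_kf^{(l)}\to\Delta_kf$ in $Z_k$ for each $k$, Fatou's lemma yields
\begin{equation}\label{eq:high}
\norm f_{F^\sigma}\leq2A_\sigma\norm{f_0}_{B^\sigma}.
\end{equation}
In particular $f\in C(I:B^\sigma)$ for every $T$.

\emph{Dependence on the data.} Let $g_0$ satisfy the same assumptions as $f_0$. Apply \eqref{eq:master} to the two fixed points, and absorb the term $\frac16\norm{f-g}_{F^\sigma}$, which is finite by \eqref{eq:high}. With \eqref{eq:lowlip} and \eqref{eq:high} we obtain
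\[
\norm{f-g}_{F^\sigma}\lesssim_\sigma\norm{f_0-g_0}_{B^\sigma}+\big(\norm{f_0}_{B^\sigma}+\norm{g_0}_{B^\sigma}\big)\norm{f_0-g_0}_{B^\sst}=D_\sigma(f_0,g_0).
\]
The embedding $F^\sigma\subset C(I:B^\sigma)$ gives \eqref{eq:tame-f}. This proves Theorem \ref{thm:scalar}, and with it Theorems \ref{thm:global} and \ref{thm:main}. \qed

\end{document}
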